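# Spherical means with complex centres: the Agranovsky–Quinto problem for nonsingular hypersurfaces and for the hyperbolic plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the set of centres at which all spherical means of a compactly supported function vanish. In every dimension, Euclidean or hyperbolic, we show that each curved irreducible hypersurface in this set is singular at the circumcentre of the support. This proves the Agranovsky–Quinto conjecture for nonsingular hypersurfaces. We classify all injectivity sets in the hyperbolic plane and prove Agranovsky's common-vertex conjecture in $\mathbb R^3$. A separate argument proves the Agranovsky–Quinto conjecture for even and odd functions in all dimensions, and extends the planar theorem to exponentially decaying functions.

## 1. Introduction

Let $n\ge2$, and let $X$ be Euclidean space $\mathbb R^n$, hyperbolic space $\mathbb H^n$, or an open hemisphere $\mathbb S^n_+$. Functions are real-valued; for injectivity questions this loses nothing. The *stationary set* $S_f$ of a continuous function $f$ is the set of $x\in X$ such that $f$ integrates to zero over every geodesic sphere centred at $x$. In $\mathbb R^n$, these are the points where the wave with initial velocity $f$ stays at rest. A set $S$ is an *injectivity set* if $f\in C_c(X)$ and $S\subset S_f$ imply $f=0$.

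A *Coxeter system* in dimension two is a finite union of geodesics through one point, at equal angles. A *harmonic cone* with vertex $a\in\mathbb R^n$ is a set $a+h^{-1}(0)$, where $h\neq0$ is a homogeneous harmonic polynomial.

Answering a question of Lin and Pinkus, Agranovsky and Quinto [AQ96] proved that the non-injectivity sets in $\mathbb R^2$ are exactly the subsets of a Coxeter system together with a finite set. They proposed the following.

**Conjecture** [AQ96]. *If $0\ne f\in C_c(\mathbb R^n)$, then $S_f$ lies in the union of a harmonic cone and an algebraic set of dimension at most $n-2$.*

### Previous results

To my knowledge, the strongest results beyond the planar theorem are these.

- The conjecture holds for finitely supported distributions [AQ01]. A cone that is not an injectivity set lies in a harmonic cone [AVZ].
- Closed hypersurfaces are injectivity sets, even for $L^p$ with $p\le 2n/(n-1)$ [ABK]. So are analytic hypersurfaces with a chord normal to them at both ends [AQ96, AQ06].
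- If the outer boundary of the support is convex, stationary hypersurfaces are ruled [AK, AQ06].
- In $\mathbb R^3$, Agranovsky [A] proved that a real-analytically ruled stationary surface without parallel rulings lies in finitely many harmonic cones. If the outer boundary of $\operatorname{supp}f$ is analytic and strictly convex, he proved that $S_f$ lies in at most three harmonic cones and an algebraic set of dimension at most one. He conjectured that the cones have a common vertex.

The analogues of the planar theorem for $\mathbb H^2$, and for rapidly decaying functions on $\mathbb R^2$, were also left open; see [KK].

### New results

For $0\ne f\in C_c(X)$, let $c_f$ be the *circumcentre* of $\operatorname{supp}f$, the centre of the smallest ball containing it. Embed $X$ in $\mathbb R^{n+1}$ as in §2. An irreducible algebraic hypersurface is an $(n-1)$-dimensional set $\Sigma=X\cap\{P=0\}$, with $P$ real, homogeneous and irreducible. Its singular points are those where $\nabla P=0$. For $X=\mathbb R^n$ these are the usual notions.

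**Theorem A.** *Let $0\neq f\in C_c(X)$, and suppose $S_f$ contains an $(n-1)$-dimensional piece of an irreducible algebraic hypersurface $\Sigma$. Then $c_f\in\Sigma$. Moreover, either $\Sigma$ is totally geodesic or $c_f$ is a singular point of $\Sigma$.*

Thus a nonempty open subset of a nonsingular irreducible hypersurface is an injectivity set if and only if the hypersurface is not totally geodesic. In $\mathbb R^n$, the conjecture holds whenever each hypersurface component of $S_f$ is nonsingular at $c_f$. Nothing is assumed about the shape of the support.

**Theorem B.** *A subset of $\mathbb H^2$ fails to be an injectivity set if and only if it lies in the union of a Coxeter system and a finite set. For $0\ne f\in C_c(\mathbb H^2)$, the system containing the curves of $S_f$ can be centred at $c_f$.*

**Theorem C.** *Let $0\ne f\in C_c(\mathbb R^3)$. Suppose $S\subset S_f$ lies in finitely many harmonic cones, up to an algebraic set of dimension at most one. Then the same holds with a single harmonic cone, whose vertex is $c_f$.*

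With [A], this proves the conjecture for both classes studied there.

**Theorem D.** *Let $f\neq0$ be continuous on $\mathbb R^n$, with $e^{\varepsilon|x|}f\in L^1$ for some $\varepsilon>0$. The conclusion of the conjecture holds if $f$ is even or odd about some point. If $n=2$, it holds without any symmetry assumption.*

**What is not proved.** I do not prove the full conjecture for $n\ge3$. The results below show that a counterexample must have an irreducible component of degree $d\geq3$ whose multiplicity at $c_f$ is strictly between $1$ and $d$.

### Method

Mazzucchelli, Salo and Tzou [MST] prove support theorems by turning the data, through complex critical points, into a generalized FBI (wave packet) transform of $f$. Such a transform cannot be exponentially small at an exterior normal of the support. Their argument needs the Bolker condition (see also [HS]). For spherical means this condition fails, because mirror points can cancel [AQ96].

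We apply their idea at *complex* centres. There the data already form an FBI transform concentrated at a single point, so no mirror point competes. This locates the complex zeros of $P$ along certain real lines (Proposition 2). Those zeros may be multiple or singular, so we give a direct wave packet proof. Convex geometry then gives Theorems A–C. Theorem D has an independent proof.

## 2. Set-up

Write $y=(y',y_{n+1})$, and let the dot denote the complex-bilinear product. We realize $X$ in $\mathbb R^{n+1}$ and attach a dual point $y^*$ to each $y\in X$.

| $X$ | $y_{n+1}$ | $y^*$ | $A$ | $\gamma(r)$ |
|---|---|---|---|---|
| $\mathbb R^n$ | $1$ | $(-y',\ y'\cdot y'/2)$ | $\operatorname{diag}(-I_n,0)$ | $r^2/2$ |
| $\mathbb H^n$ | $\sqrt{1+y'\cdot y'}$ | $(-y',\ y_{n+1})$ | $\operatorname{diag}(-I_n,1)$ | $\cosh r-1$ |
| $\mathbb S^n_+$ | $\sqrt{1-y'\cdot y'}$ | $-y$ | $-I_{n+1}$ | $1-\cos r$ |

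In each case $y=Ay^*+b$ for a constant vector $b$, and
$$x\cdot(y^*-x^*)=\gamma(\operatorname{dist}(x,y)).\tag{1}$$
Fix $0\neq f\in C_c(X)$ and put $K=\operatorname{supp}f$. There is $c_0>0$ such that
$$x\cdot(y^*-x^*)\ge c_0|y^*-x^*|^2\qquad(x,y\in K).\tag{2}$$

Define the nonzero entire function
$$F(Z)=\int_X e^{Z\cdot y^*}f(y)\,dy,\qquad Z\in\mathbb C^{n+1}.$$
By (1), $x\in S_f$ if and only if $F(\lambda x)=0$ for all $\lambda$. Equivalently, every homogeneous Taylor term of $F$ vanishes at $x$.

Call an irreducible real homogeneous polynomial *stationary* if it divides all these terms, or equivalently if $F$ vanishes on its complex zero set. There are finitely many, up to scalars. Let $P_f$ be their product. Dividing the Taylor terms by their greatest common divisor gives, as in [AQ96],
$$S_f=(X\cap\{P_f=0\})\cup V,\qquad V\text{ algebraic},\quad\dim V\le n-2.\tag{3}$$
In particular, the polynomial in Theorem A is stationary.

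An isometry changes $F$ by a linear substitution and a nonvanishing factor. So we may move $c_f$ to $o=(0,1)$ when convenient.

**Lemma 1.** *Let $P$ be a product of distinct stationary polynomials. The lowest nonzero homogeneous part of $P(\cdot,1)$ divides a nonzero real homogeneous harmonic polynomial on $\mathbb R^n$.*

*Proof.* Write $Z=(\zeta,\tau)$. The quadratic equation satisfied by $y^*$ gives $\Delta_\zeta F=q(\partial_\tau)F$ for a polynomial $q$. Hence the first nonzero term $F_l(\zeta,\tau)$ in the expansion of $F$ by degree in $\zeta$ is harmonic in $\zeta$. Since $P$ is square-free, $F=PG$ with $G$ entire. Fix a real $\tau\ne0$ with $F_l(\cdot,\tau)\neq0$, and compare lowest-order terms in $\zeta$. ∎

For real $Z$, put
$$H(Z)=\max_{y\in K}Z\cdot y^*,\qquad K(Z)=\{y\in K:Z\cdot y^*=H(Z)\}.$$
For $x\in X$, the set $K(x)$ consists of the points of $K$ farthest from $x$. We use two elementary facts.

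**(F1)** Let $c=c_f$ and let $R>0$ be the circumradius. Each $y\in K(c)$ equals $\alpha c+\beta v$, where $v$ is a unit tangent vector at $c$. In the three geometries $(\alpha,\beta)$ is $(1,R)$, $(\cosh R,\sinh R)$ or $(\cos R,\sin R)$, so $\alpha,\beta>0$. The convex hull of these vectors $v$ contains $0$, since otherwise moving $c$ would reduce the radius. Hence $\alpha c\in\operatorname{conv}K(c)$.

**(F2)** Suppose $Z_i=Z+\varepsilon_i(V+o(1))$ with $\varepsilon_i\downarrow0$, and $y_i\in K(Z_i)$ converges to $y$. Then $y\in K(Z)$, and $y$ maximizes $V\cdot y^*$ on $K(Z)$. Indeed, for $w\in K(Z)$,
$$0\le Z_i\cdot(y_i^*-w^*)\le\varepsilon_i(V+o(1))\cdot(y_i^*-w^*).$$

## 3. Wave packets at complex centres

Call a nonzero polynomial $q(\sigma)$ *stable* if it has no zero with $\operatorname{Re}\sigma>0$. By Hurwitz's theorem, a nonzero limit of stable polynomials is stable. If $q$ is real and stable, with roots $\sigma_j$ and $q(0)\neq0$, then
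$$q'(0)/q(0)=-\sum_j\operatorname{Re}(1/\sigma_j)\ge0.\tag{4}$$

**Proposition 2.** *Let $P$ be stationary, $Z\in\mathbb R^{n+1}$ and $y_0\in K(Z)$. Then $q(\sigma)=P(Z-\sigma y_0)$ is identically zero or stable.*

*Proof.* Suppose that $q\not\equiv0$ and $q(\sigma_0)=0$, with $\operatorname{Re}\sigma_0>0$.

**Step 1: the transform is not exponentially small.** The regularized indicator
$$\Phi(W)=\limsup_{W'\to W}\ \limsup_{\lambda\to+\infty}\lambda^{-1}\log|F(\lambda W')|$$
is plurisubharmonic, since $F$ has exponential type [LG, Ch. 1]. Clearly $\Phi(W)\le H(\operatorname{Re}W)$.

Equality holds for real $W$. This goes back to Plancherel and Pólya; here is a proof. Suppose $\Phi(W)<t<H(W)$. For real $W'$ near $W$, push $f\,dy$ forward under $y\mapsto W'\cdot y^*$. The Laplace transform of the resulting measure is $O(e^{t\lambda})$ as $\lambda\to+\infty$. By the Phragmén–Lindelöf and Paley–Wiener theorems, the measure is supported in $(-\infty,t]$. Thus
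$$\int\chi(W'\cdot y^*)f\,dy=0$$
for every smooth $\chi$ vanishing on $(-\infty,t]$. Differentiate in $W'$, replacing $\chi$ by its iterated primitives. All moments in $y^*$ of $\chi(W\cdot y^*)f$ then vanish. So $f=0$ where $W\cdot y^*>t$, contradicting $t<H(W)$.

By (1), $y_0\in K(Z-\sigma y_0)$ for real $\sigma>0$. The subharmonic function
$$\sigma\mapsto\Phi(Z-\sigma y_0)-\operatorname{Re}\big[(Z-\sigma y_0)\cdot y_0^*\big]$$
is therefore nonpositive on $\operatorname{Re}\sigma>0$ and zero on the positive axis. By the maximum principle it vanishes at $\sigma_0$.

Since $\mathbb C^{n+1}=\mathbb Cy_0\oplus(\mathbb C^n\times0)$, we can choose $\lambda_j\to\infty$, $\sigma_j\to\sigma_0$ and $z_j'\to0$ in $\mathbb C^n$ such that the functions
$$W_j(z,s)=Z-(\sigma_j+s)y_0+(z,0),\qquad G_j(z,s)=\int e^{\lambda_jW_j(z,s)\cdot(y^*-y_0^*)}f\,dy$$
satisfy
$$|G_j(z_j',0)|\ge e^{-o(\lambda_j)}.\tag{5}$$
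Note that $G_j(z,s)=0$ whenever $P(W_j(z,s))=0$. From now on write $\lambda=\lambda_j$ and take $j$ large.

**Step 2: an extremal wave packet.** Use the first $n$ components $v$ of $y^*-y_0^*$ as coordinates on $X$. Put
$$\ell(v)=Z\cdot(y^*-y_0^*),\qquad\phi(v)=y_0\cdot(y^*-y_0^*).$$
The exponent in $G_j$ is $\lambda[\ell-(\sigma_j+s)\phi+z\cdot v]$. The function $\phi$ is analytic near $0$, with $\phi(0)=0$ and $\nabla\phi(0)=0$. So there are $\rho,C_0>0$ such that, for complex $w$ near $0$, $\phi$ is holomorphic near the polydisc $\|v-w\|_\infty\le\rho$ and satisfies there
$$|\phi(v)-\phi(w)-\nabla\phi(w)\cdot(v-w)|\le C_0\|v-w\|_\infty^2.\tag{6}$$
By (2) and $\ell\le0$, there is $a>0$ with $\operatorname{Re}(\ell-\sigma_j\phi)\le-a|v|^2$ on $K$.

Set $r=\rho/(4ne)$ and $L=1/(2a)$. Let $g_j(z,s)$ be the part of the integral $G_j(z,s)$ over $|v|\le r$. Along any sequence $(z,s)\to0$,
$$|G_j(z,s)-g_j(z,s)|\le e^{-ar^2\lambda+o(\lambda)}.\tag{7}$$
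Also $|g_j(z,0)|\le Ce^{\lambda L|z|^2/2}$ for all $z$. Hence $|g_j(z,0)|e^{-\lambda L|z|^2}$ attains its maximum at some $z_j\in\mathbb C^n$. By (5) and (7),
$$z_j\to0,\qquad|g_j(z_j,0)|\ge e^{-o(\lambda)}.$$

Let $\mu_j$ be the complex measure integrated in $g_j(z_j,0)$, divided by $g_j(z_j,0)$. It has integral $1$ and total variation $e^{o(\lambda)}$. Put $v_j=2L\bar z_j$ and $x=\sqrt\lambda\,(v-v_j)$. Comparing the maximum at $z_j$ with the value at $z_j+w/\sqrt\lambda$ gives
$$\Big|\int e^{w\cdot x}d\mu_j\Big|\le e^{L|w|^2}\qquad(w\in\mathbb C^n).$$
For a multi-index $\kappa$ with $|\kappa|=k\ge1$, Cauchy's inequality on the polydisc of radius $\sqrt k$ now gives
$$\Big|\int x^\kappa d\mu_j\Big|\le(B\sqrt k)^k,\qquad B=e^{nL}.\tag{8}$$

**Step 3: a uniform bound along the packet's ray.** Define
$$\psi_j(x)=\lambda\big[\phi(v)-\phi(v_j)-\nabla\phi(v_j)\cdot(v-v_j)\big],\qquad u_j(s)=\int e^{-s\psi_j}d\mu_j.$$
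Let $D=2neB$. We claim that $u_j$ is bounded on $|s|\le1/(C_0D^2)$, uniformly in $j$.

Expand $e^{-s\psi_j}=\sum c_\kappa x^\kappa$. By (6) and Cauchy's inequality,
$$|c_\kappa|\le(e/R_k)^k,\qquad k=|\kappa|\geq1,\quad R_k=\min(D\sqrt k,\ \rho\sqrt\lambda).$$
There are at most $n^k$ multi-indices of order $k$. If $k\le\rho^2\lambda/D^2$, then by (8) they contribute at most $(neB/D)^k=2^{-k}$ to $u_j(s)$.

For larger $k$, use $\|x\|_\infty\le2r\sqrt\lambda$ on the support of $\mu_j$. The contribution is at most $e^{o(\lambda)}(2ner/\rho)^k=e^{o(\lambda)}2^{-k}$. Its sum over $k>\rho^2\lambda/D^2$ tends to zero. This proves the claim.

**Step 4: contradiction.** The polynomials
$$s\mapsto P\big(W_j(z_j+s\nabla\phi(v_j),s)\big)$$
converge to $q(\sigma_0+s)$. By Hurwitz's theorem they have zeros $s_j\to0$, and $G_j$ vanishes at the corresponding points. From the definitions,
$$u_j(s)=e^{s\lambda(\phi(v_j)-v_j\cdot\nabla\phi(v_j))}\,\frac{g_j(z_j+s\nabla\phi(v_j),s)}{g_j(z_j,0)}.$$
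So (7) gives $u_j(s_j)\to0$. But $u_j(0)=1$, and the holomorphic functions $u_j$ are equicontinuous at $0$ by Step 3. This is a contradiction. ∎

## 4. Proof of Theorem A

Let $P$ be any stationary polynomial, of degree $d\geq1$, and let $c=c_f$. We show that $P(c)=0$, and that $\nabla P(c)\ne0$ forces $d=1$.

If $P(c)\ne0$, then Proposition 2 and (4) give $y\cdot\nabla P(c)/P(c)\le0$ for all $y\in K(c)$. By (F1) and Euler's identity, $d\le0$, which is false. So $P(c)=0$.

Now assume $\nabla P(c)\ne0$. Let $\mathcal C$ be a small neighbourhood of $c$ in $\{P=0\}\subset\mathbb R^{n+1}$; it is a smooth hypersurface. For $Z\in\mathcal C$, the form $A$ is negative definite on $Z^\perp$ in all three geometries. The vector $\nu=\nabla P(Z)$ lies in $Z^\perp$, so $\nu\cdot A\nu<0$. Near $c$, define
$$\Psi=\tfrac12\log(-\nabla P\cdot A\nabla P),\qquad\theta=\nabla\Psi-\frac{\nabla\Psi\cdot A\nu}{\nu\cdot A\nu}\,\nu.$$
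Writing $P''$ for the Hessian, we have on $\mathcal C$
$$y\cdot\nabla\Psi=\frac{P''(y,A\nu)}{\nu\cdot A\nu},\qquad\theta\cdot A\nu=0,\qquad\theta\cdot Z=d-1.\tag{9}$$
Call $Z\in\mathcal C$ *good* if $\theta(Z)\cdot y\le0$ for some $y\in K(Z)$.

**Lemma 3.** *Good points are dense in $\mathcal C$.*

This lemma finishes the proof. By (9), $V=A\theta(c)$ is tangent to $\mathcal C$ at $c$. So there are good points $Z_i=c+\varepsilon_i(V+o(1))$. Since $\theta(c)\cdot y=V\cdot y^*+\text{const}$, (F2) shows that the maximum of $\theta(c)\cdot y$ on $K(c)$ is nonpositive. Then (F1) gives $d-1=\theta(c)\cdot c\le0$.

The consequences stated after Theorem A follow from (3), Lemma 1, and the fact that functions odd across a totally geodesic hypersurface are stationary on it.

*Proof of Lemma 3.*

**(a) A mirror pair makes $Z$ good.** Suppose $y_\pm\in K(Z)$ and $y_+^*-y_-^*=t\nu$ with $t\ne0$. Then $y_+-y_-=tA\nu$. The symmetry of (1) gives $\nu\cdot(y_++y_-)=0$. Hence
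$$\nu\cdot y_\pm=\pm\tfrac t2\,\nu\cdot A\nu\ne0.$$
Apply (4) to the stable polynomials $P(Z-\sigma y_\pm)/\sigma$. It gives $P''(y_\pm,y_\pm)/(\nu\cdot y_\pm)\le0$. Adding these inequalities,
$$0\ge\frac{P''(y_++y_-,\ y_+-y_-)}{\frac t2\,\nu\cdot A\nu}=2(y_++y_-)\cdot\nabla\Psi=4\,\theta\cdot y_+.$$

**(b) A unique maximizer gives a line in the hypersurface.** Suppose $K(Z)=\{y\}$. For small $\delta>0$ we have $\pm P(Z\pm\delta\nu)>0$. Choose $y_{\pm\delta}\in K(Z\pm\delta\nu)$. Proposition 2 gives $\pm P(Z\pm\delta\nu-\sigma y_{\pm\delta})>0$ for all $\sigma\ge0$. Both maximizers tend to $y$ as $\delta\to0$, so
$$P(Z-\sigma y)\equiv0.\tag{10}$$
Put $g(\sigma)=\nabla P(Z-\sigma y)$. Differentiating (10) and using Euler's identity gives $g(\sigma)\cdot y=g(\sigma)\cdot Z=0$.

We claim that
$$g(\sigma)\ne0\quad\text{for }\operatorname{Re}\sigma>0.\tag{11}$$
Take any small $\varepsilon>0$, so that $V=g(\varepsilon)\neq0$. Let $w_\delta\in K(Z-\varepsilon y+\delta V)$. By (2),
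$$0\le-\varepsilon c_0|w_\delta^*-y^*|^2+\delta|V|\,|w_\delta^*-y^*|.$$
So $(w_\delta-y)/\delta$ is bounded, and it converges to some $w$ along a sequence $\delta\downarrow0$. By (10),
$$\delta^{-1}P(Z-\varepsilon y+\delta V-sw_\delta)\longrightarrow g(\varepsilon+s)\cdot(V-sw).$$
The limit is nonzero at $s=0$, so it is stable. Thus $g(\sigma)\ne0$ for $\operatorname{Re}\sigma>\varepsilon$, which proves (11).

**(c) Density.** Suppose a nonempty open subset of $\mathcal C$ has no good point. Parametrize a small part of it by $u\mapsto Z(u)$. The function $h(u)=H(Z(u))$ is semiconvex, being a maximum of functions with uniformly bounded Hessians. It is therefore differentiable on a set $U$ of full measure.

For $u\in U$, every $y\in K(Z(u))$ satisfies $\partial_iZ\cdot y^*=\partial_ih$. Two distinct maximizers would form a mirror pair, so by (a) there is just one, $y(u)$. By (b) it satisfies (10), and
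$$\partial_iZ\cdot y^*=\partial_ih\quad(1\le i\le n),\qquad\nu\cdot(Ay^*+b)=0.\tag{12}$$
This linear system for $y^*$ is invertible because $\nu\cdot A\nu\ne0$.

By Alexandrov's theorem [V, Theorem 14.25], at almost every point $\nabla h|_U$ is differentiable with symmetric derivative. Fix such a point, and let $T=\nu^\perp$ be the tangent space there. By (12), $y^*$ is differentiable along $U$ at this point. Regard its derivative as a linear map $M:T\to\mathbb R^{n+1}$.

Differentiating the first equations of (12) shows that the form $V\cdot MV'$ on $T$ is symmetric. It is nonnegative, because $(Z_1-Z_2)\cdot(y_1^*-y_2^*)\ge0$ whenever $y_i\in K(Z_i)$. Differentiating (10) along $U$ gives
$$g(\sigma)\cdot(V-\sigma AMV)=0\qquad(V\in T\otimes\mathbb C,\ \sigma\in\mathbb C).\tag{13}$$

Consider the real polynomial $q(\sigma)=g(\sigma)\cdot A\nu$, for which $q(0)\ne0$. Suppose $q(\sigma)=0$ with $\operatorname{Re}\sigma>0$. Then $V=Ag(\sigma)$ lies in $T\otimes\mathbb C$. Applying (13) to $\bar V$ gives
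$$g(\sigma)\cdot A\overline{g(\sigma)}=\sigma\,V\cdot M\bar V.$$
The left side is negative, by (11) and $g(\sigma)\cdot Z=0$. The right side has nonnegative real part. This contradiction shows that $q$ is stable.

Finally, (4), (9) and $\nu\cdot y=0$ give
$$\theta\cdot y=y\cdot\nabla\Psi=-q'(0)/q(0)\le0.$$
So the point is good, contrary to assumption. ∎

## 5. Proofs of Theorems B and C

**Proposition 4.** *If $n=2$, then in each of the three geometries every stationary polynomial is linear and vanishes at $c_f$.*

*Proof.* Move $c_f$ to $o$. Suppose $P$ is stationary of degree $d\ge2$, and write
$$P(\cdot,1)=p_m+p_{m+1}+\dots+p_d,\qquad p_m\ne0,$$
in homogeneous parts. By §4, $m\ge1$. By Lemma 1, $p_m$ is a product of $m$ distinct real linear forms. It therefore has $2m$ simple zeros on the unit circle. Since $P$ is irreducible, $d>m$.

By (F1), $K(o)$ consists of points $y_\omega=(-\beta\omega,\alpha)$, where $\omega$ ranges over a compact set $E\subset S^1$ with $0\in\operatorname{conv}E$. The components of $S^1\setminus E$, which we call *gaps*, have length at most $\pi$.

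Let $\xi\in S^1$ with $p_m(\xi)\ne0$. Apply Proposition 2 at $Z=(\varepsilon\xi,1)$ and let $\varepsilon\downarrow0$. By (F2), a subsequence of maximizers tends to $y_\omega$, where $\omega$ is a point of $E$ nearest to $\xi$. Keeping $\sigma$ fixed gives
$$p_m(\xi)\,P(o-\sigma y_\omega)\ge0\qquad(\sigma\ge0).\tag{14}$$
Putting $\sigma=\varepsilon s$ and dividing by $\varepsilon^m$ gives, by Hurwitz's theorem,
$$p_m(\xi+s\beta\omega)\ne0\qquad(s\ge0).\tag{15}$$
We draw three conclusions.

*First, $p_m$ has no zero on $E$.* If $\omega_0\in E$ were a zero, let $\xi\to\omega_0$ from either side in (14). Since $p_m$ changes sign there, we get $P(o-\sigma y_{\omega_0})\equiv0$. Then $P$ vanishes on a plane and has a linear factor, a contradiction.

*Second, each zero $\eta$ of $p_m$ is the midpoint of its gap $I(\eta)$.* Otherwise take $\xi$ slightly beyond $\eta$, on the side away from the nearer endpoint $\omega$. Then $\omega$ is the unique point of $E$ nearest to $\xi$. The short arc from $\xi$ to $\omega$ passes through $\eta$, contradicting (15).

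*Third, the odd function $r=p_{m+1}/p_m$ is positive on $E$.* Indeed,
$$\frac{P(o-\sigma y_\omega)}{(\sigma\beta)^m}=p_m(\omega)+\sigma\big[\beta p_{m+1}(\omega)-(d-m)\alpha p_m(\omega)\big]+O(\sigma^2).$$
So (4) gives $\beta r(\omega)\ge(d-m)\alpha>0$.

Now count zeros of $p_{m+1}$. For each zero $\eta$ of $p_m$, the open arcs $I(\eta)$ and $-I(-\eta)$ are both centred at $\eta$ and contain no other zero of $p_m$. The function $r$ is positive at the ends of the first arc and negative at the ends of the second. So the arcs differ. Call the smaller one $J(\eta)$ and the larger one $J'(\eta)$.

The form $p_{m+1}$ has opposite signs at the two ends of $J(\eta)$. It also changes sign in each of the two components of $J'(\eta)\setminus\overline{J(\eta)}$. So it has at least one zero in $J(\eta)$ and at least three in $J'(\eta)$.

For distinct zeros $\eta,\eta'$, the arcs $J(\eta')$ and $J'(\eta)$ are disjoint, because distinct gaps are disjoint. Also $J'(-\eta)=-J'(\eta)$ is disjoint from $J'(\eta)$. Use the larger arcs for one antipodal pair of zeros and the smaller arcs for the rest. This gives at least $6+(2m-2)=2m+4$ zeros of $p_{m+1}$ on $S^1$. A nonzero form of degree $m+1$ has at most $2m+2$, a contradiction. ∎

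**Proof of Theorem B.** Let $0\neq f\in C_c(\mathbb H^2)$, with $c_f=o$. By Proposition 4, $P_f$ is a product of linear forms in the first two variables. By Lemma 1, it divides a homogeneous harmonic polynomial in those variables. So $\{P_f=0\}$ lies in a Coxeter system centred at $o$. The set $V$ in (3) is finite. This proves necessity.

Conversely, take the system $\{\sin N\vartheta=0\}$ in geodesic polar coordinates $(r,\vartheta)$, and points $x_1,\dots,x_k$. Let $\mathcal A$ be the commutative convolution algebra of real radial functions in $C_c(\mathbb H^2)$. Convolution with $0\ne\rho\in\mathcal A$ multiplies the Fourier–Helgason transform by a nonzero entire function [He]. So it is injective on $C_c(\mathbb H^2)$, and $\mathcal A$ has no zero divisors.

Let $M_xf\in\mathcal A$ be the radial function whose value at radius $r$ is the mean of $f$ on the circle of radius $r$ about $x$. Since radial convolution commutes with isometries, $M_x(f*\rho)=(M_xf)*\rho$.

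Fix $0\neq\chi\in C_c((0,\infty))$, and put $f_j=\chi(r)\sin(jN\vartheta)$ for $1\le j\le k+1$. The $k$ equations
$$\sum_{j=1}^{k+1}(M_{x_i}f_j)*\rho_j=0\qquad(1\le i\le k)$$
have a nontrivial solution in $\mathcal A$: solve over the fraction field and clear denominators. The function $f=\sum f_j*\rho_j$ is nonzero, because its terms have different angular frequencies. It is odd across every geodesic of the system, and $M_{x_i}f=0$ for each $i$. So $S_f$ contains the system and the points. ∎

**Proof of Theorem C.** We first show that if $P$ is stationary and $p=P(\cdot,1)$ is homogeneous about some point, then $p$ is homogeneous about $c_f$. For linear $p$ this follows from $p(c_f)=0$. Otherwise, put the given vertex at the origin of $\mathbb R^3$ and suppose $c_f\neq0$.

Let $R_0=\max_K|y|$. If $y\in K$ and $|y|=R_0$, then $|y-c_f|\le|y|$, so $y\cdot c_f>0$. Hence for some $r$ close to $R_0$, the function $f_r(\omega)=f(r\omega)$ is nonzero and compactly supported in an open hemisphere of $S^2$.

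For every complex $\zeta$ with $p(\zeta)=0$ and every $\tau$,
$$0=F(\zeta,\tau)=\int_0^\infty e^{\tau t^2/2}\,t^2\int_{S^2}e^{-t\zeta\cdot\omega}f_t(\omega)\,d\omega\,dt.$$
So the inner integral vanishes for every $t>0$. At $t=r$, this says that $p$ is stationary for $f_r$ on $\mathbb S^2_+$. Proposition 4 makes $p$ linear, a contradiction.

Now let the given cones be $a_i+h_i^{-1}(0)$. A stationary $p$ dividing some $h_i(\cdot-a_i)$ is homogeneous about $a_i$, hence about $c_f$. By Lemma 1, all such factors together vanish within one harmonic cone with vertex $c_f$. The zero set of any other stationary factor meets the given cones in dimension at most one. Now apply (3). ∎

## 6. Proof of Theorem D

Let $f$ be as in Theorem D. Define
$$Q_j(x)=\int\big((x-y)\cdot(x-y)\big)^jf(y)\,dy,\qquad\mathcal J(x)=\int_{S^{n-1}}e^{ix\cdot\omega}d\omega=\sum_ja_j(x\cdot x)^j,$$
$$U(x,\lambda)=\int\mathcal J(x-\lambda y)f(y)\,dy=\int_{S^{n-1}}e^{ix\cdot\omega}\hat f(\lambda\omega)\,d\omega.$$
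The function $U$ is holomorphic for $x\in\mathbb C^n$ and $|\lambda|<\varepsilon$. It is nonzero because $\hat f$ is analytic and nonzero. Moreover,
$$U(\lambda x,\lambda)=\sum_ja_j\lambda^{2j}Q_j(x).\tag{16}$$
So the polynomials $Q_j$ are not all zero. They vanish on $S_f$. The first nonzero one, $Q$, is harmonic, since $\Delta Q_j=2j(2j+n-2)Q_{j-1}$.

Let $p=p_d+\dots+p_0$ be the product of the distinct real irreducible common factors of the $Q_j$, written in homogeneous parts. As in (3), $S_f$ lies in $p^{-1}(0)$ up to an algebraic set of dimension at most $n-2$. We may assume $d\geq1$.

**Proposition 5.** *If $p_{d-1}=0$, then $p=p_d$.*

*Proof.* Let $\mathcal B_s$ be the vector space of entire functions $g$, real on $\mathbb R^n$, such that:

1. $|g(z)|\le C(1+|z|)^Ce^{|\operatorname{Im}z|}$ on $\mathbb C^n$;
2. the functions $\omega\mapsto g(r\omega)$, $r>0$, span a finite-dimensional subspace of $C(S^{n-1})$;
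3. $|g(x)|\le C(1+|x|)^{s-(n-1)/2}$ on $\mathbb R^n$.

All derivatives of $\mathcal J$ lie in $\mathcal B_0$. Multiplication by a real form of degree $k$ maps $\mathcal B_s$ into $\mathcal B_{s+k}$.

If $g\in\mathcal B_s$ and $g/p_d$ is entire, then $g/p_d\in\mathcal B_{s-d}$. Property 1 follows from the division estimate $|(g/p_d)(z)|\le C\sup_{|w|\le1}|g(z+w)|$ [Hö, §7.3]. For properties 2 and 3, multiplication by $p_d$ is injective on $C(S^{n-1})$. The preimage of a finite-dimensional space is therefore finite-dimensional, and on it $\|\varphi\|_\infty\le C\|p_d\varphi\|_\infty$.

Next, let $u$ be a finite linear combination of derivatives of $\mathcal J$. We claim
$$\int_{\mathbb R^n}ug\,dx=0\qquad(g\in\mathcal B_{-2}).\tag{17}$$
By property 3, $(1+|x|)g$ and $(1+|x|)^{-1}u$ lie in $L^2$. So $\hat g\in H^1$ and $\hat u\in H^{-1}$. By Paley–Wiener, $\hat g$ is supported in the closed unit ball. It is therefore an $H^1$ limit of test functions supported in the open ball. Since $\hat u$ is supported on the unit sphere, (17) follows.

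Suppose $p\ne p_d$. Then its homogenization is
$$\tilde p(x,\lambda)=p_d(x)+\lambda^kp_{d-k}(x)+O(\lambda^{k+1}),\qquad k\ge2,\quad p_{d-k}\ne0.$$
This polynomial is square-free and not divisible by $\lambda$. By (16), $U$ vanishes on its zero set, so $U=\tilde pW$ with $W$ holomorphic.

Expand $U=\sum\lambda^jU_j$ and $W=\sum\lambda^jW_j$. Each $U_j$ is a finite real combination of derivatives of $\mathcal J$. If $U_N$ is the first nonzero coefficient, then
$$U_N=p_dW_N,\qquad U_{N+k}=p_dW_{N+k}+p_{d-k}W_N.$$
The division property gives first $W_N\in\mathcal B_{-d}$ and then $W_{N+k}\in\mathcal B_{-d}$. So $g=p_{d-k}W_N$ and $g'=p_{d-k}W_{N+k}$ belong to $\mathcal B_{-k}\subset\mathcal B_{-2}$. The two equations give
$$g^2=U_{N+k}\,g-U_N\,g'.$$
By (17), $\int g^2=0$. But $g$ is a nonzero real function, a contradiction. ∎

To finish, it suffices to find an origin for which $p_{d-1}=0$. Then $p$ is homogeneous and divides the top homogeneous part of $Q$, which is harmonic.

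If $f$ is even or odd, so is every $Q_j$. Hence $p(-x)=\pm p(x)$, and $p_{d-1}=0$.

If $n=2$, then $Q$ is the real part of a complex polynomial of some degree $l\ge1$. Translate so that its term of degree $l-1$ vanishes. Write $Q=pq$ with $\deg q=e$. Then $p_dq_{e-1}+p_{d-1}q_e=0$. The harmonic form $p_dq_e$ has distinct linear factors, so $p_d$ and $q_e$ are coprime. Thus $p_d$ divides $p_{d-1}$, which forces $p_{d-1}=0$. This proves Theorem D. ∎
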